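\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\mR{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trans}{^\top}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Wachter's law and its breakdown for canonical correlations of heavy-tailed data}
\author{Claude}
\date{Autonomous unpublished manuscript}
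\maketitle

\begin{abstract}
Consider the squared sample canonical correlations between two independent random vectors whose dimensions grow in proportion to the sample size. Their empirical distribution is known to converge to Wachter's law when the entries have finite variance. We give a necessary and sufficient condition for this convergence that assumes nothing about the entry distributions. For identically distributed entries, the condition is membership in the domain of attraction of the normal law. For regularly varying entries with indices $\alpha,\beta\in(0,2)$, we prove convergence to a new law, described by a convex minimization in two real variables. This law is supported on all of $[0,1]$, and its mass within $\varepsilon$ of $1$ is asymptotic to an explicit multiple of $\varepsilon^{(\alpha+\beta)/2}$. We also obtain the limiting distributions of leverage scores and of two-sample MANOVA roots under infinite variance.
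\end{abstract}

\noindent\textbf{Keywords:} Canonical correlation, Heavy-tailed data, Leverage score, Random matrix theory, Wachter's law

\medskip
\noindent\textbf{Mathematics Subject Classification:} 62H20, 60B20, 60F15

\section{Introduction}
Let $n$ independent observations of a $p$-dimensional vector and of a $q$-dimensional vector, $p\le q$, be stored in the rows of
\begin{align*}
\X=(X_{ij})\in\mR^{n\times p},\qquad \Y=(Y_{ij})\in\mR^{n\times q}.
\end{align*}
Canonical correlation analysis \citep{hotelling} is the classical tool for testing
\begin{align*}
H_0:\ \mbox{the two vectors are independent}.
\end{align*}
Put $C=I-\one\one\trans/n$, and let $P$ and $Q$ be the orthogonal projections onto the column spaces of $C\X$ and $C\Y$. The squared sample canonical correlations $\lambda_1\ge\cdots\ge\lambda_p$ are the $p$ largest eigenvalues of $PQP$. In the full rank case they are the eigenvalues of
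\begin{align*}
(\X\trans C\X)^{-1}\X\trans C\Y(\Y\trans C\Y)^{-1}\Y\trans C\X .
\end{align*}
Their empirical distribution is
\begin{align*}
F_n=\frac1p\sum_{j=1}^p\delta_{\lambda_j}.
\end{align*}
The following theorem is due to \citet{wachter} for Gaussian data and to \citet{yangpan} in general.

\begin{theorem}[\citealp{wachter,yangpan}]\label{thm:known}
Let $\X$ and $\Y$ be independent, each with independent and identically distributed (i.i.d.) entries of finite positive variance. Let $p/n\to y_1>0$ and $q/n\to y_2$ with $y_1+y_2<1$. Then, almost surely, $F_n$ converges weakly to Wachter's law $F_W$, which has density
\begin{align*}
\frac{\sqrt{(x-d_-)(d_+-x)}}{2\pi y_1x(1-x)}\quad\mbox{on }[d_-,d_+],\qquad
d_\pm=\left(\sqrt{y_1(1-y_2)}\pm\sqrt{y_2(1-y_1)}\right)^2 .
\end{align*}
\end{theorem}

This law is the starting point of high-dimensional canonical correlation analysis. Tracy--Widom fluctuations at $d_+$ were obtained by \citet{johnstone} for Gaussian data and by \citet{yang} under a fourth order tail condition. \citet{bao} analyzed alternatives of finite rank, and \citet{bg} review the subject. All of these results require finite variance.

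For a single data matrix, infinite variance is well understood. Following \citet{bag}, \citet{bdg} found the limiting spectrum of sample covariance matrices with regularly varying entries of index $\alpha<2$. \citet{hy} found that of sample correlation matrices, the $\alpha$-heavy Mar\v{c}enko--Pastur law; see also \citet{dhy}. The corresponding problem for canonical correlations has, as far as we know, remained open. It has two parts. Exactly which entry distributions lead to Wachter's law? And what is the limit when the tails are too heavy?

The answers cannot be read off from the one-matrix results. The matrix $PQP$ involves the inverses of two heavy-tailed Gram matrices, and the projections $P$ and $Q$ need not be asymptotically free. In this paper we answer the first question for all distributions, and the second for all regularly varying distributions of positive index.

Our proofs are based on the real transform
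\begin{align}\label{eq:L}
L_n(s)=\frac1n\log\det(I-sPQ)=\frac pn\int\log(1-sx)\,dF_n(x),\qquad 0<s<1.
\end{align}
For the first question we work with columns. A column influences $P$ only through its centered and self-normalized version, whose coordinates are exchangeable, sum to zero and have squares summing to one. \citet{cpw} used these three properties to compute the variance of quadratic forms in such a vector for an arbitrary population. We need a bound of the same type, together with a version for two projections. For the second question we work with rows. In the full rank case,
\begin{align}\label{eq:pencil}
\det(I-sPQ)=\frac{1}{\det(\X\trans C\X)\det(\Y\trans C\Y)}
\det\begin{pmatrix}\X\trans C\X&\sqrt s\,\X\trans C\Y\\ \sqrt s\,\Y\trans C\X&\Y\trans C\Y\end{pmatrix},
\end{align}
and the block matrix is positive definite. As in the theory of L\'evy matrices \citep{cb,bag}, removing a row produces positive stable variables with unknown scales. Here the two scales are fixed by the identities $\tr P=p$ and $\tr Q=q$, which turn out to be the critical point equations of a strictly convex function.

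Our contributions are the following.
\begin{enumerate}
\item For arbitrary non-constant entries, $F_n\to F_W$ if and only if
\begin{align*}
\kappa_n(X)\,\kappa_n(Y)\to0,
\end{align*}
where $\kappa_n$ is the expected sum of fourth powers of a centered self-normalized column. In particular, one block of finite variance is enough, however heavy the tails of the other block are.
\item For regularly varying entries with indices $\alpha,\beta<2$, the measure $F_n$ converges almost surely to a law $F_{\alpha,\beta}$ that we characterize explicitly. No symmetry or tail balance is assumed.
\item The law $F_{\alpha,\beta}$ has support $[0,1]$, and
\begin{align*}
F_{\alpha,\beta}([1-\varepsilon,1])\sim K\varepsilon^{(\alpha+\beta)/2},\qquad\varepsilon\to0,
\end{align*}
with an explicit $K>0$. Thus independent data produce a positive fraction of nearly perfect sample canonical correlations.
\item The same method gives the limiting laws of leverage scores and of the roots of the two-sample MANOVA matrix.
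\end{enumerate}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $e_i$ for the coordinate vectors. Inequalities between symmetric matrices refer to the positive semidefinite order. The notation $f\sim g$ means $f/g\to1$.

\section{Main results}\label{sec:main}

\begin{assumption}\label{as:1}
The matrices $\X$ and $\Y$ are independent. Their entries are i.i.d.\ copies of non-constant real random variables $X$ and $Y$, respectively, whose laws do not depend on $n$. Moreover $p\le q$ and
\begin{align*}
p/n\to y_1>0,\qquad q/n\to y_2,\qquad y_1+y_2<1.
\end{align*}
\end{assumption}

Replacing $\X$ by $\X A+\one\mu\trans$, with $A$ invertible, does not change $P$. The same is true for $\Y$ and $Q$. Our results on $F_n$ therefore also cover arbitrary locations and arbitrary nonsingular linear mixing within each block.

\subsection{General distribution case}
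Let $x$ be a column of $\X$ and put $v=Cx/\|Cx\|$, with $v=0$ if $Cx=0$. Define
\begin{align*}
\kappa_n(X)=\E\sum_{i=1}^nv_i^4\in[0,1],\qquad
\tau(P)=\frac1n\sum_{i=1}^n\left(P_{ii}-\frac pn\right)^2,
\end{align*}
and define $\kappa_n(Y)$ and $\tau(Q)$ in the same way. The second moment of $F_n$ already shows how Wachter's law can fail.

\begin{proposition}\label{prop:second}
Under Assumption \ref{as:1},
\begin{align*}
\E\int x^2\,dF_n(x)=y_2(y_1+y_2-y_1y_2)+\frac{\E\tau(P)\,\E\tau(Q)}{y_1}+o(1).
\end{align*}
\end{proposition}

The first term on the right is the second moment of $F_W$. The next theorem shows that the second term is the only obstruction, and expresses it through a single column of each block.

\begin{theorem}\label{thm:iff}
Under Assumption \ref{as:1}, the following are equivalent.
\begin{itemize}
\item[(i)] $F_n\to F_W$ weakly, in probability.
\item[(ii)] $F_n\to F_W$ weakly, almost surely.
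\item[(iii)] $\kappa_n(X)\kappa_n(Y)\to0$.
\end{itemize}
\end{theorem}

Recall that a non-constant $X$ is in the domain of attraction of the normal law if and only if $\E[X^2\one(|X|\le t)]$ is slowly varying as $t\to\infty$.

\begin{corollary}\label{cor:dan}
Let Assumption \ref{as:1} hold. If $X$ or $Y$ is in the domain of attraction of the normal law, then $F_n\to F_W$ almost surely. If $X$ and $Y$ have the same law, this condition is also necessary.
\end{corollary}

\subsection{Regularly varying case}
We say that $X$ has index $\alpha\in(0,2)$ if $\pr(|X|>t)=t^{-\alpha}l(t)$ with $l$ slowly varying. We say that $X$ has index $2$ if it is in the domain of attraction of the normal law. The latter case includes every regularly varying tail of exponent at least $2$.

\begin{assumption}\label{as:2}
The variable $X$ has index $\alpha\in(0,2]$, and $Y$ has index $\beta\in(0,2]$.
\end{assumption}

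Let $\xi$ and $\zeta$ be independent positive stable variables with
\begin{align*}
\E e^{-t\xi}=\exp(-t^{\alpha/2}),\qquad \E e^{-t\zeta}=\exp(-t^{\beta/2}),\qquad t\ge0.
\end{align*}
Thus $\xi=1$ when $\alpha=2$. For $0\le s\le1$ and $u,v>0$, set
\begin{align}
\Delta(s,u,v)&=1+u\xi+v\zeta+(1-s)uv\,\xi\zeta,\notag\\
\Phi(s)&=\min_{u,v>0}\Big\{\E\log\Delta(s,u,v)-y_1\log u-y_2\log v\Big\}.\label{eq:Phi}
\end{align}
The objective is strictly convex in $(\log u,\log v)$, and we shall see that it has a unique minimizer $(u_s,v_s)$.

\begin{theorem}\label{thm:heavy}
Under Assumptions \ref{as:1} and \ref{as:2}, the measure $F_n$ converges weakly, almost surely, to the unique probability measure $F_{\alpha,\beta}$ on $[0,1]$ that satisfies
\begin{align}\label{eq:limit}
y_1\int\log(1-sx)\,dF_{\alpha,\beta}(x)=\Phi(s)-\Phi(0),\qquad 0<s<1.
\end{align}
\end{theorem}

\begin{remark}[Fixed point form]
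Write $\Delta_s=\Delta(s,u_s,v_s)$. The pair $(u_s,v_s)$ is the unique positive solution of
\begin{align*}
\E\frac{1+v_s\zeta}{\Delta_s}=1-y_1,\qquad \E\frac{1+u_s\xi}{\Delta_s}=1-y_2 .
\end{align*}
Differentiating \eqref{eq:limit} gives
\begin{align*}
y_1\int\frac{x}{1-sx}\,dF_{\alpha,\beta}(x)=\E\frac{u_sv_s\,\xi\zeta}{\Delta_s},
\end{align*}
which determines the Stieltjes transform of $F_{\alpha,\beta}$ at $1/s$.
\end{remark}

By Corollary \ref{cor:dan}, $F_{\alpha,\beta}=F_W$ whenever $\max(\alpha,\beta)=2$.

\subsection{Shape of the limiting distribution}
Wachter's law lives on an interval $[d_-,d_+]$ with $d_+<1$. This changes as soon as both indices are below $2$.

\begin{theorem}\label{thm:shape}
Let $\alpha,\beta\in(0,2)$ and $\nu=(\alpha+\beta)/2$.
\begin{itemize}
\item[(a)] The support of $F_{\alpha,\beta}$ is $[0,1]$.
\item[(b)] As $\varepsilon\to0$, we have $F_{\alpha,\beta}([1-\varepsilon,1])\sim K\varepsilon^\nu$, where
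\begin{align*}
K=\frac{u_1^{\alpha/2}v_1^{\beta/2}}{y_1}\cdot
\frac{\Gamma(1+\alpha/2)\,\Gamma(1+\beta/2)}{\Gamma(1-\alpha/2)\,\Gamma(1-\beta/2)\,\Gamma(1+\nu)}
\end{align*}
and $(u_1,v_1)$ is the minimizer in \eqref{eq:Phi} at $s=1$.
\end{itemize}
\end{theorem}

Consequently $\lambda_1\to1$ almost surely, and a positive fraction of the $\lambda_j$ exceed $d_+$. A rule that treats roots above $d_+$ as signals then reports a number of false signals proportional to $n$.

\begin{remark}[Scope]
Theorem \ref{thm:iff} applies to all entry distributions, including discrete ones and those with slowly varying or irregular tails. When condition (iii) fails, we identify the limit only under Assumption \ref{as:2}. We make no claim about absolute continuity of $F_{\alpha,\beta}$.
\end{remark}

\section{Application}\label{sec:app}
In this section $X$ has index $\alpha\in(0,2]$ and $p/n\to y\in(0,1)$. Let $u>0$ be the unique number for which
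\begin{align*}
\ell=\frac{u\xi}{1+u\xi}\qquad\mbox{satisfies}\qquad \E\ell=y.
\end{align*}

\subsection{Leverage scores}
The diagonal entries of $P$ are, up to an additive $1/n$, the leverage scores of a linear regression with design $\X$ and an intercept.

\begin{theorem}\label{thm:leverage}
Almost surely, $n^{-1}\sum_{i=1}^n\delta_{P_{ii}}$ converges weakly to the law of $\ell$. The same holds for the projection onto the column space of $\X$.
\end{theorem}

For $\alpha=2$ the limit is the point mass at $y$. For $\alpha<2$ it has a positive density on $(0,1)$, because $\xi$ has a positive density on $(0,\infty)$. For example, if $\alpha=1$, then $\xi$ is distributed as $1/(2Z^2)$ with $Z$ standard normal. The leverage scores of a Cauchy design are therefore asymptotically distributed as $1/(1+cZ^2)$, with $c$ chosen to give mean $y$.

Combining Theorem \ref{thm:leverage} with Proposition \ref{prop:second} gives
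\begin{align*}
\int x^2\,dF_{\alpha,\beta}-\int x^2\,dF_W=\frac{\var(\ell_X)\var(\ell_Y)}{y_1},
\end{align*}
where $\ell_X$ and $\ell_Y$ are the limiting leverages of the two blocks.

\subsection{Two-sample MANOVA roots}
Split the rows of $\X$ into two samples of sizes $n_1$ and $n-n_1$, where $n_1/n\to\omega\in(0,1)$. Let $S_1$ and $S_2$ be their centered matrices of sums of squares and products. Invariant tests for the equality of two scatter matrices use the eigenvalues of $S_1(S_1+S_2)^{-1}$, which are a monotone transform of those of the Fisher matrix. Their limiting distribution is known under finite variance \citep{wachter,bhpz}. Put
\begin{align*}
\widetilde\Phi(s)=\min_{u>0}\Big\{\omega\,\E\log\big(1+(1-s)u\xi\big)+(1-\omega)\,\E\log(1+u\xi)-y\log u\Big\}.
\end{align*}

\begin{theorem}\label{thm:manova}
Almost surely, the empirical spectral distribution of $S_1(S_1+S_2)^{-1}$ converges weakly to the probability measure $\widetilde F_\alpha$ on $[0,1]$ determined by
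\begin{align*}
y\int\log(1-sx)\,d\widetilde F_\alpha(x)=\widetilde\Phi(s)-\widetilde\Phi(0),\qquad0<s<1.
\end{align*}
Its second moment is $\omega(\omega+y-\omega y)+\omega(1-\omega)\var(\ell)/y$. Hence it coincides with the Gaussian limit if and only if $\alpha=2$.
\end{theorem}

\newpage
\section*{Appendix}
\setcounter{section}{0}
\setcounter{equation}{0}
\def\theequation{A.\arabic{equation}}
\def\thesection{A\arabic{section}}
We first collect some tools, and then prove the results for general and for regularly varying distributions in turn.

\section{Auxiliary results for projections and exchangeable vectors}

\begin{lemma}\label{lem:increment}
Fix $s\in(0,1)$ and an orthogonal projection $Q$. For a subspace $E$ with orthogonal projection $P_E$, put $f(E)=\log\det(I-sP_EQ)$ and $N=I-P_E$. There is a symmetric matrix $M$, depending only on $s,E,Q$, such that $(1-s)N\le M\le N$ and
\begin{align*}
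f(E+\mR v)-f(E)=\log\frac{v\trans Mv}{v\trans Nv},\qquad v\notin E.
\end{align*}
In particular, adjoining any vector to $E$ changes $f$ by an amount in $[\log(1-s),0]$.
\end{lemma}

\begin{proof}
Let $W=I-sQ$, and let the columns of $Z$ form a basis of $E$. Then
\[
f(E)=\log\det(Z\trans WZ)-\log\det(Z\trans Z).
\]
The Schur complement formula gives the increment, with
\begin{align*}
v\trans Mv=\min_{z\in E}(v-z)\trans W(v-z),\qquad v\trans Nv=\min_{z\in E}\|v-z\|^2 .
\end{align*}
The bounds on $M$ follow from $(1-s)I\le W\le I$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let Assumption \ref{as:1} hold.
\begin{itemize}
\item[(a)] The matrices $(\one,\X)$ and $(\one,\Y)$ have full column rank outside an event of exponentially small probability.
\item[(b)] Replacing $P$ and $Q$ by the projections onto the column spaces of $\X$ and $\Y$ changes $L_n(s)$ by $O(1/n)$.
\item[(c)] If $\E L_n(s)$ converges for every $s\in(0,1)$, then $F_n$ converges weakly, almost surely. Its limit is the unique probability measure $F$ on $[0,1]$ with $y_1\int\log(1-sx)\,dF(x)=\lim\E L_n(s)$ for all $s\in(0,1)$.
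\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\rho=\max_t\pr(X=t)<1$. In a subspace of dimension $d$, some $d$ coordinates determine all the others. A column of $\X$ therefore lies in a given such subspace with probability at most $\rho^{n-d}$. Exposing the columns one at a time bounds the failure probability by $p\rho^{n-p}$. The same argument applies to $\Y$.

(b) The column spaces of $\X$ and $C\X$ both have codimension at most one in that of $(\one,\X)$. Apply Lemma \ref{lem:increment}, and then exchange the roles of the two projections.

(c) By Lemma \ref{lem:increment}, replacing one column changes $L_n(s)$ by at most $|\log(1-s)|/n$. The bounded differences inequality \citep{mcdiarmid} and the Borel--Cantelli lemma give $L_n(s)-\E L_n(s)\to0$ almost surely, simultaneously for all rational $s$. Probability measures on $[0,1]$ form a compact set. The values of $\int\log(1-sx)\,dF(x)$ at rational $s$ determine the moments of $F$, and hence $F$ itself. The claim follows.
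\end{proof}

All functionals whose expectations we evaluate below are bounded, so we disregard the exceptional event in part (a).

The next lemma is a standard type of computation with random permutations. For $\tr(AB^\pi AB^\pi)$, its main term is the familiar obstruction to asymptotic freeness of permutation invariant matrices; see \citet{male}.

\begin{lemma}\label{lem:perm}
Let $A,B$ be symmetric $n\times n$ matrices, $n\ge4$, with $\tr A=\tr B=0$ and $A\one=B\one=0$. Let $B^\pi=(B_{\pi(i)\pi(j)})$, where $\pi$ is a uniform random permutation. Then $\E B^\pi=0$, and each of $\E(\tr AB^\pi)^2$ and $\E\tr(AB^\pi AB^\pi)$ equals
\begin{align*}
\frac1n\Big(\sum_iA_{ii}^2\Big)\Big(\sum_iB_{ii}^2\Big)+O\left(\frac{\|A\|_F^2\|B\|_F^2}{n^2}\right),
\end{align*}
with an absolute implied constant.
\end{lemma}

\begin{proof}
The matrix $\E B^\pi$ is a combination of $I$ and $\one\one\trans$ with zero trace and zero row sums, so it vanishes.

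The two other expectations are sums over $i,j,k,l$ of $A_{ij}A_{kl}\,\E[B^\pi_{ij}B^\pi_{kl}]$ and of $A_{ij}A_{kl}\,\E[B^\pi_{jk}B^\pi_{li}]$, respectively. Group the terms by the partition $\sigma$ that records which of the four indices coincide. A partition with $m$ blocks contributes
\begin{align*}
\frac{S_\sigma(A)S'_\sigma(B)}{n(n-1)\cdots(n-m+1)},
\end{align*}
where $S_\sigma(A)$ and $S'_\sigma(B)$ are the sums of the relevant products of two entries over index tuples of pattern $\sigma$. The partition with one block gives the main term.

By inclusion--exclusion, $S_\sigma(A)$ is a fixed integer combination of unrestricted sums of $A_{ij}A_{kl}$ in which some of the indices are identified. Such a sum vanishes if an index occurs exactly once, since $A\one=0$. Otherwise it equals $(\tr A)^2=0$, $\|A\|_F^2$ or $\sum_iA_{ii}^2$. Thus $S_\sigma(A)=O(\|A\|_F^2)$, and likewise $S'_\sigma(B)=O(\|B\|_F^2)$. This bounds all terms with $m\ge2$.
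\end{proof}

Let $v$ be an exchangeable unit vector with $\one\trans v=0$, and let $M$ be symmetric with $\|M\|\le1$. Condition on the unordered coordinates of $v$, and apply Lemma \ref{lem:perm} to
\begin{align*}
A=CMC-\frac{\tr(CM)}{n-1}C,\qquad B=vv\trans-\frac{C}{n-1}.
\end{align*}
Since $\|A\|\le2$, $\|B\|_F\le1$ and $\sum_iB_{ii}^2\le\sum_iv_i^4$, we obtain
\begin{align}\label{eq:quad}
\E\left(v\trans Mv-\frac{\tr(CM)}{n-1}\right)^2\le4\,\E\sum_iv_i^4+O(1/n).
\end{align}
An exact formula for this variance is given by \citet{cpw}.

\begin{lemma}\label{lem:count}
Let $I_1,\ldots,I_m$ be independent and uniform on $\{1,\ldots,n\}$, with $m\le n$. For any random set $\mathcal B\subset\{1,\ldots,n\}$, possibly depending on these variables,
\begin{align*}
\sum_{j=1}^m\pr(I_j\in\mathcal B)\le(2m\,\E|\mathcal B|)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $N_i=\#\{j:I_j=i\}$. Then $\E\sum_iN_i^2=m+m(m-1)/n\le2m$. Apply the Cauchy--Schwarz inequality to $\E\sum_iN_i\one(i\in\mathcal B)$.
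\end{proof}

\section{Proofs for general distributions}

\begin{proof}[Proof of Proposition \ref{prop:second}]
Write $P=aC+A$ and $Q=bC+B$, where $a=p/(n-1)$ and $b=q/(n-1)$. Then $A$ and $B$ satisfy the assumptions of Lemma \ref{lem:perm}, and
\begin{align*}
A_{ii}=P_{ii}-p/n,\qquad \tr A^2=p(1-a),\qquad B_{ii}=Q_{ii}-q/n,\qquad \tr B^2=q(1-b).
\end{align*}
The pair $(P,Q^\pi)$ has the same law as $(P,Q)$. Expand $\tr(PQ^\pi)^2$ and average over $\pi$. Since $\E B^\pi=0$ and $\E(B^\pi)^2$ is a multiple of $C$, only four terms remain:
\begin{align*}
\E_\pi\tr(PQ^\pi)^2=a^2b^2(n-1)+b^2\tr A^2+a^2\tr B^2+\E_\pi\tr(AB^\pi AB^\pi).
\end{align*}
By Lemma \ref{lem:perm}, the last term is $n\tau(P)\tau(Q)+O(1)$. The sum of the first three is $ny_1y_2(y_1+y_2-y_1y_2)+o(n)$. Take expectations, use the independence of $P$ and $Q$, and divide by $p$.
\end{proof}

\begin{proposition}\label{prop:tau}
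If $\kappa_n(X)\ge\delta>0$ along a subsequence, then $\E\tau(P)$ is bounded away from zero for large $n$ in that subsequence. The same holds for $Y$ and $Q$.
\end{proposition}

\begin{proof}
Suppose instead that $\E\tau(P)\to0$ along a further subsequence. Let $v$ be the centered self-normalized $j$th column of $\X$. Let $I_j$ be the position of its largest coordinate in absolute value, with ties broken at random, and let $P'$ be the projection onto the span of the other centered columns. The variables $I_1,\ldots,I_p$ are independent and uniform, and $(v,I_j)$ is independent of $P'$. None of the estimates below depends on $j$.

Put $r=(I-P')v$ and $i=I_j$. Then $P=P'+rr\trans/\|r\|^2$ and $\|r\|\le1$, so
\begin{align}\label{eq:jump}
P_{ii}\ge P'_{ii}+r_i^2,\qquad r_i=(1-P'_{ii})v_i-\sum_{k\ne i}P'_{ik}v_k .
\end{align}
Given $P'$, $i$, $v_i$ and the unordered coordinates of $v$, the remaining coordinates are uniformly permuted. The last sum in \eqref{eq:jump} therefore has conditional mean $P'_{ii}v_i/(n-1)$. Its conditional variance is at most
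\begin{align*}
\frac1{n-2}\sum_k(P'_{ik})^2\sum_kv_k^2\le\frac1{n-2}.
\end{align*}
Also, $P-P'$ is positive semidefinite with trace at most one, which gives
\begin{align*}
\E|P'_{I_jI_j}-p/n|\le(\E\tau(P))^{1/2}+1/n\to0 .
\end{align*}
Hence \eqref{eq:jump} yields $P_{I_jI_j}\ge y_1+(1-y_1)^2v_{I_j}^2-o_{\pr}(1)$.

Since $1\ge v_{I_j}^2\ge\sum_kv_k^4$, we have $\pr(v_{I_j}^2\ge\delta/2)\ge\delta/2$. Thus the set
\begin{align*}
\mathcal B=\{i:P_{ii}\ge y_1+(1-y_1)^2\delta/4\}
\end{align*}
satisfies $\pr(I_j\in\mathcal B)\ge\delta/2-o(1)$. Lemma \ref{lem:count} shows that $\E|\mathcal B|/n$ is bounded away from zero. This contradicts $\E\tau(P)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Clearly (ii) implies (i). If (iii) fails, then $\kappa_n(X)$ and $\kappa_n(Y)$ are both bounded away from zero along a subsequence. By Propositions \ref{prop:second} and \ref{prop:tau}, $\E\int x^2\,dF_n$ does not converge to $\int x^2\,dF_W$. Hence (i) implies (iii).

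Assume (iii) and fix $s\in(0,1)$. By Lemma \ref{lem:reduction}(c), it suffices to show that $\E L_n(s)$ has the same limit as for Gaussian data. Every subsequence has a further subsequence along which $\kappa_n(X)\to0$ or $\kappa_n(Y)\to0$. The argument below is symmetric in the two blocks, so assume the former.

We use Lindeberg's method, replacing the columns of $\X$ one at a time by independent standard Gaussian columns. At a given step, let $E\subset\one^\perp$ be the span of the other $p-1$ centered columns. Condition on $E$ and $Q$, and take $M,N$ from Lemma \ref{lem:increment}. Then
\begin{align*}
t_N=\frac{\tr(CN)}{n-1}\ge\frac{n-p}{n-1},\qquad t_M=\frac{\tr(CM)}{n-1}\in[(1-s)t_N,t_N].
\end{align*}
Let $v$ be the centered self-normalized version of either the old or the new column. In both cases $\E\sum_iv_i^4\to0$. By \eqref{eq:quad},
\begin{align*}
f(E+\mR v)-f(E)-\log(t_M/t_N)\to0
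\end{align*}
in probability, uniformly in $E$ and $Q$. This difference is bounded by $|\log(1-s)|$, so it also tends to zero in mean, uniformly. Each replacement therefore changes $n\E L_n(s)$ by $o(1)$, and all $p$ replacements together change $\E L_n(s)$ by $o(1)$.

After the replacements, the range of $P$ is a uniformly distributed $p$-dimensional subspace of $\one^\perp$. The conditional law of $L_n(s)$ given $Q$ then depends only on the rank of $Q$. It is thus the law obtained when both blocks are Gaussian, and the Gaussian case of Theorem \ref{thm:known} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dan}]
We show that $\kappa_n(X)\to0$ if and only if $X$ is in the domain of attraction of the normal law. Since $\max_iv_i^4\le\sum_iv_i^4\le\max_iv_i^2$, the first condition is equivalent to $\max_iv_i^2\to0$ in probability. If $\E X^2<\infty$, both conditions hold.

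Let $\E X^2=\infty$. For a column $x=(X_1,\ldots,X_n)\trans$ and $t>0$, the Cauchy--Schwarz inequality gives
\begin{align*}
\frac{(\sum_iX_i)^2}{n\sum_iX_i^2}\le\frac{2nt^2}{\sum_iX_i^2}+\frac2n\#\{i:|X_i|>t\}.
\end{align*}
Letting $n\to\infty$ and then $t\to\infty$, we see that the left side tends to zero in probability. Hence $\|v-x/\|x\|\,\|\to0$ in probability. By the theorem of \citet{obrien}, $\max_iX_i^2/\sum_iX_i^2\to0$ in probability if and only if $\E[X^2\one(|X|\le t)]$ is slowly varying. Now apply Theorem \ref{thm:iff}.
\end{proof}

\section{Proofs for regularly varying distributions}
A shift of $X$ changes neither its index nor the centered matrices. By Lemma \ref{lem:reduction}(b) and its proof, it is also immaterial for the uncentered projections. We therefore assume that every entry variable of finite variance has mean zero.

If $X$ has index $\alpha\in(0,2]$, then $\psi(t)=1-\E e^{-tX^2}$ is regularly varying at $0$ with index $\alpha/2$ \citep[Corollary 8.1.7]{bgt}. For large $n$, define $b_n$ by $n\psi(b_n^{-2})=1$. By monotonicity,
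\begin{align}\label{eq:psi}
n\psi(t/b_n^2)\to t^{\alpha/2}\qquad\mbox{uniformly on compact subsets of }[0,\infty).
\end{align}
Moreover $b_n^2/n\to\E X^2\in(0,\infty]$.

The following lemma is of a type that is standard for L\'evy matrices \citep{bag}; see \citet{dhy} for self-normalized vectors. We include a proof because we do not assume symmetry.

\begin{lemma}\label{lem:stable}
Let $x$ consist of at most $n$ i.i.d.\ copies of $X/b_n$. Let $x'$ be an independent vector built in the same way from a second variable, with its own index and normalization. The following hold uniformly over deterministic matrices $M$ with norm bounded by a fixed constant.
\begin{itemize}
\item[(a)] $x\trans Mx'\to0$ in probability.
\item[(b)] If $M\ge0$, then for each $t\ge0$,
\begin{align*}
\E\exp(-t\,x\trans Mx)-\exp\Big(-t^{\alpha/2}\,\frac1n\sum_jM_{jj}^{\alpha/2}\Big)\to0.
\end{align*}
\end{itemize}
\end{lemma}

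\begin{proof}
Fix $h>0$. Since $1-e^{-z}\ge\frac12\min(z,1)$, relation \eqref{eq:psi} gives
\begin{align*}
\limsup_n n\,\pr(|X|>hb_n)\le2h^{-\alpha},\qquad
\limsup_n\frac n{b_n^2}\,\E[X^2\one(|X|\le hb_n)]\le2h^{2-\alpha}.
\end{align*}
By the first bound, we may truncate the coordinates of $x$ at $h$, provided that we let $h\to\infty$ at the end. The truncated vector is $z+\mu\one$, where $z$ has i.i.d.\ centered coordinates of variance $O(1/n)$ and $\mu=\E[X\one(|X|\le hb_n)]/b_n$.

We claim that $\sqrt n\,\mu\to0$. This is clear if $X$ has finite variance and mean zero. Otherwise, for every $t>0$,
\begin{align*}
\sqrt n\,|\mu|\le\frac{t\sqrt n}{b_n}+\pr(|X|>t)^{1/2}\left(\frac n{b_n^2}\E[X^2\one(|X|\le hb_n)]\right)^{1/2},
\end{align*}
and the claim follows from $\sqrt n/b_n\to0$. Thus $\|\mu\one\|\to0$ and $\E\|z\|^2=O(1)$. Treat $x'$ in the same way.

Now $\|M\|_F^2=O(n)$, so $\E(z\trans Mz')^2=O(1/n)$. This proves (a). In (b), let $M^\circ$ be the off-diagonal part of $M$. It has bounded norm, and $\E(z\trans M^\circ z)^2=O(1/n)$. Hence $x\trans Mx-\sum_jM_{jj}x_j^2\to0$ in probability. Finally,
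\begin{align*}
\E\exp\Big(-t\sum_jM_{jj}x_j^2\Big)=\prod_j\big(1-\psi(tM_{jj}/b_n^2)\big),
\end{align*}
and \eqref{eq:psi} gives (b).
\end{proof}

We now set up one statement that covers canonical correlations, leverage scores and MANOVA roots. Let $\X^{(1)},\ldots,\X^{(k)}$ be independent matrices, with $k$ fixed. Assume that $\X^{(a)}$ has size $n\times p_a$, that $p_a/n\to y_a\in(0,1)$, and that its entries are i.i.d.\ of index $\alpha_a\in(0,2]$. Divide each block by its own $b_n$. Let $U_i$ be the block diagonal $k\times\sum_ap_a$ matrix whose $a$th diagonal block is the $i$th row of $\X^{(a)}$.

Let $T_1,\ldots,T_n$ be deterministic symmetric $k\times k$ matrices with $c_0I\le T_i\le c_0^{-1}I$, where $c_0\in(0,1)$. Assume that their empirical distribution converges to the law of a random matrix $T$. Define
\begin{align*}
H_T=\sum_{i=1}^nU_i\trans T_iU_i,\qquad H_I=\sum_{i=1}^nU_i\trans U_i .
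\end{align*}
Let $\xi_a$ be positive stable variables with $\E e^{-t\xi_a}=\exp(-t^{\alpha_a/2})$, independent of each other and of $T$. For $w\in\mR^k$, put $D(w)=\diag(e^{w_a}\xi_a)$ and
\begin{align*}
\Psi_T(w)=\E\log\det\big(I+TD(w)\big),\qquad
\Lambda(T)=\min_{w}\Big\{\Psi_T(w)-\sum_ay_aw_a\Big\}.
\end{align*}

To see that the minimum exists, expand in principal minors:
\begin{align*}
\det\big(I+TD(w)\big)=\sum_{S\subset\{1,\ldots,k\}}\det(T_S)\prod_{a\in S}e^{w_a}\xi_a .
\end{align*}
All coefficients are positive. The gradient and Hessian of the logarithm of this sum are the mean and covariance of a probability measure charging every point of $\{0,1\}^k$. Hence $\Psi_T$ has a positive definite Hessian. Also $\E|\log\xi_a|<\infty$, so $\Psi_T(w)\ge\sum_a\max(w_a,0)-O(1)$. It follows that $\nabla\Psi_T$ is a diffeomorphism from $\mR^k$ onto $(0,1)^k$. The minimum is attained at the unique point $w_T$ with $\nabla\Psi_T(w_T)=(y_1,\ldots,y_k)$.

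For $D\ge0$, write $\mathcal L(T,D)=D(I+TD)^{-1}$. This is continuous in $(T,D)$ and satisfies $0\le\mathcal L(T,D)\le T^{-1}$. Moreover,
\begin{align}\label{eq:grad}
\partial_{w_a}\Psi_T(w)=\E\big[T\mathcal L(T,D(w))\big]_{aa}.
\end{align}

\begin{lemma}\label{lem:small}
As $\eta\to0$,
\begin{align*}
\delta(\eta):=\limsup_{n\to\infty}\frac\eta n\,\E\tr(H_I+\eta I)^{-1}\to0.
\end{align*}
\end{lemma}

\begin{proof}
We bound the resolvent by distances between columns and subspaces, as in \citet{bcc}. The matrix $H_I$ is block diagonal. Let $x$ be a column of block $a$, and let $N$ be the projection onto the orthogonal complement of the other columns of that block. By the Schur complement formula, the corresponding diagonal entry of $\eta(H_I+\eta I)^{-1}$ is at most
\begin{align*}
\frac{\eta}{\eta+x\trans Nx}=\int_0^\infty e^{-t}\exp(-t\,x\trans Nx/\eta)\,dt .
\end{align*}
We have $\sum_iN_{ii}^{\alpha_a/2}\ge\tr N\ge n-p_a$. By Lemma \ref{lem:stable}(b), applied conditionally on $N$, the upper limit of the expectation is at most
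\begin{align*}
\int_0^\infty\exp\big(-t-(1-y_a)(t/\eta)^{\alpha_a/2}\big)\,dt .
\end{align*}
This tends to zero with $\eta$.
\end{proof}

\begin{proposition}\label{prop:row}
Let $G=(H_T+\eta I)^{-1}$. For every continuous function $\phi$ of two $k\times k$ matrices,
\begin{align*}
\lim_{\eta\to0}\limsup_{n\to\infty}\left|\frac1n\sum_{i=1}^n\E\phi(T_i,U_iGU_i\trans)-\E\phi\big(T,\mathcal L(T,D(w_T))\big)\right|=0.
\end{align*}
\end{proposition}

\begin{proof}
Fix $\eta>0$, and let $G^{(i)}$ be defined like $G$ with the $i$th row removed. Then $G^{(i)}-G$ is positive semidefinite, has rank at most $k$ and has norm at most $1/\eta$. Hence
\begin{align}\label{eq:rank}
\sum_j|G^{(i)}_{jj}-G_{jj}|\le k/\eta .
\end{align}
Put $\theta_a=n^{-1}\sum_jG_{jj}^{\alpha_a/2}$, where $j$ runs over block $a$, and define $\theta_a^{(i)}$ from $G^{(i)}$ in the same way.

For a Lipschitz function $g$, inequality \eqref{eq:rank} shows that removing or replacing one row changes $n^{-1}\sum_jg(G_{jj})$ by $O(1/n)$. This average therefore concentrates, by the bounded differences inequality. The function $t^{\alpha_a/2}$ is a uniform limit of Lipschitz functions on $[0,1/\eta]$. Consequently $\theta_a-\E\theta_a\to0$ in probability, and $\max_i|\theta^{(i)}_a-\theta_a|\to0$.

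Every subsequence has a further subsequence along which $\E\theta_a\to c_a^{\alpha_a/2}$ for all $a$, with constants $c_a\ge0$. We work along such a subsequence. The matrix $U_i$ is independent of $G^{(i)}$, and its blocks are independent of each other. Lemma \ref{lem:stable} gives
\begin{align*}
D_i=U_iG^{(i)}U_i\trans\ \stackrel{d}{\to}\ D=\diag(c_a\xi_a),
\end{align*}
uniformly in $i$. The resolvent identity $G=G^{(i)}-GU_i\trans T_iU_iG^{(i)}$ gives $U_iGU_i\trans=\mathcal L(T_i,D_i)$. Since $\mathcal L$ is bounded and continuous, for every continuous $\phi$ we obtain
\begin{align}\label{eq:sub}
\frac1n\sum_i\E\phi(T_i,U_iGU_i\trans)\to\E\phi\big(T,\mathcal L(T,D)\big).
\end{align}

It remains to identify the $c_a$. Taking the trace of the $a$th diagonal block of $H_TG=I-\eta G$ gives
\begin{align*}
\sum_i\big[T_iU_iGU_i\trans\big]_{aa}=p_a-\eta\sum_{j\text{ in block }a}G_{jj}.
\end{align*}
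Since $H_T+\eta I\ge c_0(H_I+\eta I)$, it follows from \eqref{eq:sub} that
\begin{align}\label{eq:approx}
y_a-\delta(\eta)/c_0\le\E\big[T\mathcal L(T,D)\big]_{aa}\le y_a .
\end{align}
If $c_a=0$, the middle term vanishes. By Lemma \ref{lem:small}, all $c_a$ are therefore positive when $\eta$ is small. Put $w=(\log c_a)_a$. By \eqref{eq:grad} and \eqref{eq:approx}, each coordinate of $\nabla\Psi_T(w)-\nabla\Psi_T(w_T)$ is at most $\delta(\eta)/c_0$ in absolute value. The inverse of $\nabla\Psi_T$ is continuous, so $w\to w_T$ as $\eta\to0$, uniformly over the choice of subsequence. The result now follows from \eqref{eq:sub}.
\end{proof}

\begin{proposition}\label{prop:det}
With the ratio below interpreted as $1$ when $H_I$ is singular,
\begin{align*}
\frac1n\,\E\log\frac{\det H_T}{\det H_I}\to\Lambda(T)-\Lambda(I).
\end{align*}
\end{proposition}

\begin{proof}
Put
\begin{align*}
\Lambda_n(\eta)=\frac1n\log\frac{\det(H_T+\eta I)}{\det(H_I+\eta I)},\qquad\eta\ge0.
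\end{align*}
Since $c_0H_I\le H_T\le c_0^{-1}H_I$, these variables are uniformly bounded. As in Lemma \ref{lem:reduction}(a), we may disregard the event that $H_I$ is singular.

The logarithms of the ordered eigenvalues of $H_T$ and $H_I$ differ by at most $\log(1/c_0)$. The derivative of $z\mapsto\log(1+\eta e^{-z})$ has absolute value $\eta/(\eta+e^z)$. Hence
\begin{align}\label{eq:ridge}
|\Lambda_n(\eta)-\Lambda_n(0)|\le\frac{\log(1/c_0)}{c_0}\cdot\frac\eta n\tr(H_I+\eta I)^{-1}.
\end{align}

For $0\le t\le1$, put $T_i(t)=I+t(T_i-I)$ and $T(t)=I+t(T-I)$. These matrices satisfy the same bounds as the $T_i$. Let $G(t)=(H_{T(t)}+\eta I)^{-1}$. For $\eta>0$,
\begin{align*}
\E\Lambda_n(\eta)=\int_0^1\frac1n\sum_i\E\tr\big[(T_i-I)\,U_iG(t)U_i\trans\big]\,dt .
\end{align*}
The minimizer $w_{T(t)}$ is differentiable in $t$ by the implicit function theorem. Since it is a critical point,
\begin{align*}
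\Lambda(T)-\Lambda(I)=\int_0^1\E\tr\big[(T-I)\,\mathcal L\big(T(t),D(w_{T(t)})\big)\big]\,dt .
\end{align*}
Both integrands are bounded uniformly in $n,\eta,t$. For each $t>0$ we have $T_i-I=(T_i(t)-I)/t$, so Proposition \ref{prop:row} applies to the weights $T_i(t)$. Fatou's lemma and dominated convergence then give
\begin{align*}
\lim_{\eta\to0}\limsup_{n\to\infty}\big|\E\Lambda_n(\eta)-\Lambda(T)+\Lambda(I)\big|=0.
\end{align*}
Combine this with \eqref{eq:ridge} and Lemma \ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Take $k=2$, the blocks $\X$ and $\Y$, and
\begin{align*}
T_i=T=\begin{pmatrix}1&\sqrt s\\ \sqrt s&1\end{pmatrix}.
\end{align*}
With $(u,v)=(e^{w_1},e^{w_2})$ we have $\det(I+TD(w))=\Delta(s,u,v)$. Thus $\Lambda(T)=\Phi(s)$ and $\Lambda(I)=\Phi(0)$. The ratio $\det H_T/\det H_I$ is the right side of \eqref{eq:pencil} with $C$ replaced by $I$; it is not affected by rescaling the blocks. Proposition \ref{prop:det} and Lemma \ref{lem:reduction}(b) give $\E L_n(s)\to\Phi(s)-\Phi(0)$. Now apply Lemma \ref{lem:reduction}(c).
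\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leverage}]
Let $\widehat P$ be the projection onto the column space of $\X$. Comparing both projections with the one for $(\one,\X)$ gives $\sum_i|P_{ii}-\widehat P_{ii}|\le2$. It therefore suffices to treat $\widehat P$.

Take $k=1$ and $T_i=1$. Then $\mathcal L(1,D(w_T))=\ell$. Moreover $U_iGU_i\trans\le\widehat P_{ii}$ and
\begin{align*}
\sum_i\big(\widehat P_{ii}-U_iGU_i\trans\big)\le\eta\tr G.
\end{align*}
Lemma \ref{lem:small} and Proposition \ref{prop:row} show that $n^{-1}\sum_i\E g(\widehat P_{ii})\to\E g(\ell)$ for every Lipschitz $g$. Replacing one column changes the diagonal of $\widehat P$ by at most $2$ in $\ell^1$ norm. The bounded differences inequality and the Borel--Cantelli lemma give almost sure convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manova}]
Let $Q_0$ be the projection onto the first $n_1$ coordinates. Let $C_0$ be the projection that centers each sample, and let $P_0$ be the projection onto the column space of $C_0\X$. Since $C_0$ commutes with $Q_0$, the roots are the $p$ largest eigenvalues of $P_0Q_0P_0$.

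The column spaces of $\X$ and $C_0\X$ have codimension at most two in a common space. The proof of Lemma \ref{lem:reduction} therefore applies to $P_0$ and $Q_0$, and reduces the problem to the limit of
\begin{align*}
\frac1n\,\E\log\frac{\det\big(\X\trans(I-sQ_0)\X\big)}{\det(\X\trans\X)}.
\end{align*}
Apply Proposition \ref{prop:det} with $k=1$, taking $T_i=1-s$ for $i\le n_1$ and $T_i=1$ otherwise. This gives the limit $\widetilde\Phi(s)-\widetilde\Phi(0)$.

Differentiating twice at $s=0$, with the minimizer varying according to the implicit function theorem, yields
\begin{align*}
y\int x^2\,d\widetilde F_\alpha=-\widetilde\Phi''(0)=\omega\,\E\ell^2+\omega^2\,\E[\ell(1-\ell)].
\end{align*}
Since $\E\ell=y$, this is the stated formula. Finally, $\var(\ell)=0$ if and only if $\alpha=2$.
\end{proof}

\section{Proof for the shape of the limit}

\begin{proof}[Proof of Theorem \ref{thm:shape}(a)]
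By Lemma \ref{lem:reduction}(b), we may use the uncentered projections, which we denote by $P$ and $Q$ in this proof. Fix $x\in(0,1)$ and a small $\delta>0$. We construct approximate eigenvectors of $PQP$ with eigenvalue $x$.

Let $v$ be the $j$th column of $\Y$ divided by its norm, and let $Q'$ be the projection onto the span of the other columns. Let $(I_j,J_j)$ be the positions of the two largest coordinates of $v$ in absolute value, listed in random order and with ties broken at random. This pair is uniform among pairs of distinct indices, and $I_1,\ldots,I_q$ are independent. We abbreviate $(I_j,J_j)$ to $(i,i')$.

Let $\mathcal A$ be the event that, for some choice of signs,
\begin{align*}
\|v-v_0\|\le\delta,\qquad v_0=\pm\sqrt x\,e_i\pm\sqrt{1-x}\,e_{i'}.
\end{align*}
We claim that $\liminf\pr(\mathcal A)>0$. Let $b_n$ be the normalizing sequence of $Y$. By Karamata's Tauberian theorem, $n\pr(|Y|>tb_n)\to t^{-\beta}/\Gamma(1-\beta/2)$. Choose $h$ large and $\delta'$ small. Consider the event that two entries of the column have absolute values in
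\begin{align*}
hb_n\sqrt x\,[1,1+\delta']\qquad\mbox{and}\qquad hb_n\sqrt{1-x}\,[1,1+\delta'],
\end{align*}
while the squares of all other entries sum to at most $b_n^2$. By \eqref{eq:psi}, this last sum divided by $b_n^2$ converges in law to $\zeta$, and $\pr(\zeta<1)>0$. The event therefore has probability bounded away from zero. On it, $\mathcal A$ holds with conditional probability at least $1/2$. This proves the claim.

Let $\mathcal A'$ be the event
\begin{align*}
P_{ii}>1-\delta^2,\qquad P_{i'i'}<\delta^2,\qquad Q'_{ii}<\delta^2,\qquad Q'_{i'i'}<\delta^2 .
\end{align*}
The event $\mathcal A$ is independent of $(i,i',P,Q')$. The matrices $P$ and $Q'$ are independent, and their laws are invariant under permutations. By Theorem \ref{thm:leverage}, the empirical distributions of their diagonals converge to laws with support $[0,1]$. Hence $\liminf\pr(\mathcal A\cap\mathcal A')>0$.

On $\mathcal A\cap\mathcal A'$, the vectors $Q'e_i$, $Q'e_{i'}$, $Pe_{i'}$ and $(I-P)e_i$ have norm less than $\delta$. Thus $r=(I-Q')v$ satisfies $\|r-v_0\|\le4\delta$, and
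\begin{align*}
Qe_i=Q'e_i+\frac{r_i}{\|r\|^2}\,r=xe_i\pm\sqrt{x(1-x)}\,e_{i'}+O(\delta).
\end{align*}
It follows that $\|(PQP-xI)e_i\|\le c_1\delta$ for an absolute constant $c_1$.

Let $\mathcal B$ be the set of all indices $i$ satisfying this last inequality. Lemma \ref{lem:count} gives $\liminf\E|\mathcal B|/n>0$. For $i\in\mathcal B$, the spectral projection of $PQP$ for the interval $[x-2c_1\delta,x+2c_1\delta]$ has $i$th diagonal entry at least $3/4$. This interval therefore contains at least $3|\mathcal B|/4$ eigenvalues. If $2c_1\delta<x$, they are all among $\lambda_1,\ldots,\lambda_p$. By the portmanteau theorem, $F_{\alpha,\beta}$ gives positive mass to the interval. Since $x$ and $\delta$ are arbitrary, the support is $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}(b)]
Let $J(s,w)$ be the objective in \eqref{eq:Phi}, with $w=(\log u,\log v)$. Both $J$ and its Hessian in $w$ are continuous on $[0,1]\times\mR^2$. The Hessian is positive definite also at $s=1$, where $\Delta=1+u\xi+v\zeta$ involves three affinely independent exponents. Furthermore,
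\begin{align*}
J(s,w)\ge J(1,w)\ge\max(0,w_1,w_2)-y_1w_1-y_2w_2-O(1).
\end{align*}
The right side tends to infinity with $\|w\|$, because $y_1,y_2>0$ and $y_1+y_2<1$. Hence the minimizer exists and is unique at $s=1$, we have $(u_s,v_s)\to(u_1,v_1)$ as $s\to1$, and the inverse Hessian at the minimizer stays bounded.

Put $\varepsilon=1-s$ and
\begin{align*}
R=\frac{u_sv_s\xi\zeta}{\Delta_s}=\frac1{\varepsilon+Z_s},\qquad
Z_s=\frac1{u_s\xi}+\frac1{v_s\zeta}+\frac1{u_sv_s\xi\zeta}.
\end{align*}
At the minimizer, $\partial_s^2J=-\E R^2$. Also $|\partial_{w_a}\partial_sJ|\le\E R$, because the derivative of $\log(uv\xi\zeta/\Delta)$ in each $w_a$ lies in $[0,1]$. Differentiating \eqref{eq:limit} twice gives
\begin{align}\label{eq:second}
y_1\int\frac{x^2}{(1-sx)^2}\,dF_{\alpha,\beta}(x)=-\Phi''(s)=\E R^2+O\big((\E R)^2\big).
\end{align}

We next evaluate the right side. As $z\to0$,
\begin{align*}
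\pr\left(\frac1{u_1\xi}\le z\right)\sim\frac{(u_1z)^{\alpha/2}}{\Gamma(1-\alpha/2)},\qquad
\pr\left(\frac1{v_1\zeta}\le z\right)\sim\frac{(v_1z)^{\beta/2}}{\Gamma(1-\beta/2)}.
\end{align*}
By independence and the beta integral, the sum of these two variables is at most $z$ with probability asymptotic to $y_1Kz^\nu$. On that event their product is at most $z^2/4$. Hence $\pr(Z_1\le z)\sim y_1Kz^\nu$. The ratio $Z_s/Z_1$ lies between two deterministic constants that tend to $1$. Since $\nu<2$, we obtain
\begin{align*}
\E R^2\sim\int_0^\infty\frac{2\,\pr(Z_1\le z)}{(\varepsilon+z)^3}\,dz\sim y_1K\,\Gamma(1+\nu)\Gamma(2-\nu)\,\varepsilon^{\nu-2}\to\infty .
\end{align*}
For any $h>0$, the Cauchy--Schwarz inequality gives $\E R\le1/h+\pr(Z_s<h)^{1/2}(\E R^2)^{1/2}$. Letting $s\to1$ and then $h\to0$ shows that $(\E R)^2=o(\E R^2)$.

Let $F^*$ be the image of the restriction of $F_{\alpha,\beta}$ to $(0,1]$ under $x\mapsto z=(1-x)/x$. Since $x/(1-sx)=1/(\varepsilon+z)$, relation \eqref{eq:second} becomes
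\begin{align*}
\int\frac{dF^*(z)}{(\varepsilon+z)^2}\sim K\,\Gamma(1+\nu)\Gamma(2-\nu)\,\varepsilon^{\nu-2}.
\end{align*}
We finish with a Tauberian argument. Define $\mu_\varepsilon(\cdot)=\varepsilon^{-\nu}F^*(\varepsilon\,\cdot)$ and $\mu(dz)=K\nu z^{\nu-1}dz$. The last display shows that
\begin{align*}
\int(t+z)^{-2}\,d\mu_\varepsilon(z)\to\int(t+z)^{-2}\,d\mu(z),\qquad t>0.
\end{align*}
The functions $z\mapsto(1+z)^2/(t+z)^2$, $t>0$, span a dense subspace of the continuous functions on $[0,\infty]$. Indeed, their derivatives in $t$ at $t=1$ are multiples of all the powers of $1/(1+z)$. Hence $(1+z)^{-2}\mu_\varepsilon$ converges weakly to $(1+z)^{-2}\mu$, and $\mu_\varepsilon([0,1])\to K$. This says that $F_{\alpha,\beta}([1/(1+\varepsilon),1])\sim K\varepsilon^\nu$, which is equivalent to (b).
\end{proof}

\end{document}
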